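# Exact nonlinear scaling of the damping in quenched 2D quantum magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg-array experiments indicate that the magnetization oscillations of quenched two-dimensional Ising magnets soften and decay in the same way on different lattices. The existing explanation of the decay uses linear spin waves, which are valid only while the decay is still small. Here we solve the nonlinear decay near the dynamical critical point. The control parameter is the number $\mathcal Z$ of spin-1/2 constituents within range of the interaction. It is large for large spins with van der Waals couplings, and for spin 1/2 with wide soft-core couplings. For the unitary dynamics on the infinite honeycomb, square, kagome, and triangular lattices, we prove that as $\mathcal Z\to\infty$ the magnetization converges to one explicit function, a Gaussian average of the separatrix pulse. The $n$th revival is lost at a distance of order $\mathcal Z^{-1/2n}(\ln\mathcal Z)^{-1+1/2n}$ from the critical field, and the same function describes its loss for every $n$. The result fixes the depth and width of the mode softening, places the fastest damping at the critical point, and gives the spatial correlations. It also shows that a complete collapse needs exactly one number beyond the coordination-weighted interaction strength, namely $\mathcal Z$.

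---

An equilibrium scaling theory specifies a universal function and the few microscopic numbers needed to use it. Such statements are rare for transient quantum dynamics. The difficulty is greatest when a collective oscillation decays, because the fluctuations are then as large as the signal.

Bensch *et al.* [1] measured this decay in the transverse-field Ising model on four planar lattices. Both the frequency and the damping rate collapsed when expressed in units of the coordination-weighted interaction. A complementary experiment studied relaxation on the square lattice [2]. Mean-field (MF) theory explains the frequency, which vanishes when the orbit of the magnetization becomes a separatrix [3]. For the damping, Ref. [1] derives a linear Hill equation, assumes that its fastest mode sets the decay rate, and supports this with classical simulations.

Earlier work found that spin waves destroy the sharp MF transition [4]. Balducci, Chandran, and Moessner [5] proposed that different regions fall on different sides of the separatrix, and saw a nonexponential end to the oscillations in classical simulations. None of these works gives the decay profile in closed form. Rigorous classical limits of quantum spin lattices, such as Ref. [6], hold at fixed times, before the decay begins.

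Here we derive the decay profile from the quantum equations of motion, with an error bound and no closure approximation. Passing amplified Gaussian noise through a deterministic nonlinear flow is an idea from the scaling theory of Suzuki and of Kawasaki, Yalabik, and Gunton [7]. It has been made rigorous for dissipative fields [8], and separatrix averages have been used for few-mode quantum systems [9]. The new steps are its proof for an infinite quantum lattice, the resulting scaling function, and its extension to repeated passages along the separatrix.

We place spins $\mathbf s_i=\hat{\mathbf S}_i/S$ on one of the four lattices, with unit nearest-neighbor distance, and set $\hbar=1$:

$$
H=2S\Big[\frac18\sum_{i\ne j}U_{ij}s_i^zs_j^z+\frac\Omega2\sum_i s_i^x\Big],\qquad U_{ij}=\frac{U_0}{R^6+r_{ij}^6}.\tag{1}
$$

Any $S\ge1/2$ and $R\ge0$ are allowed. The choice $S=1/2$, $R=0$ is the Hamiltonian of Ref. [1] at zero longitudinal field, and $R>0$ gives the soft-core potential of Rydberg dressing. The initial state $\psi$ has all spins up, which is equivalent by symmetry to all down. With $A_{\rm s}$ the area per site, we define

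$$
U^*=\sum_jU_{ij},\qquad \ell^2=\frac1{U^*}\sum_jU_{ij}r_{ij}^2,\qquad \mathcal Z=\frac{2S\,\pi\ell^2}{A_{\rm s}}.\tag{2}
$$

The scaled time is $u=U^*t/4$ and the scaled field is $g=4\Omega/U^*$. We study the magnetization $M(u)=\langle s_i^z\rangle$ and the locally averaged magnetization $B_i=\sum_jU_{ij}s_j^z/U^*$.

The MF magnetization $z(u)$ obeys $\ddot z=(2-g^2)z-2z^3$. At the critical field $g=1$ it is a single pulse,

$$
z=\operatorname{sech}u=f(e^u),\qquad f(p)=\frac{2p}{1+p^2}.\tag{3}
$$

Close to $g=1$ this pulse revives at intervals $T=\ln(8/|1-g|)$, with alternating sign if $g>1$.

To describe the $n$th revival in the quantum system, set $\Lambda=\ln\mathcal Z$ and

$$
u_n=\frac\Lambda2+\Big(n-\frac12\Big)\ln\Lambda+\ln\frac{8\cdot6^{n-1}}{\sqrt{(2n-2)!}},\qquad
\mu=\Big(\frac{1-g}8\Big)^ne^u,\qquad \Sigma=e^{u-u_n}.\tag{4}
$$

The variable $\mu$ is the deterministic seed of the revival, and $\Sigma$ is the amplified quantum noise.

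**Theorem.** *Fix $n\ge1$ and $C_0>0$, and let $\mathcal Z$ be large. Suppose that $|\mu|,\Sigma\le C_0$ and $u\ge\Lambda/4$. If $n\ge2$, suppose also that $u\ge(n-1)T+\sqrt\Lambda$. Then, uniformly in $S$, $R$, and the lattice,*

$$
M(u)=\Phi(\mu,\Sigma)+O\Big(\frac{\ln\Lambda}{\sqrt\Lambda}\Big),\qquad
\Phi(\mu,\Sigma)=\mathbb E\,f(\mu+\Sigma\xi)=2\int_0^\infty e^{-k-\Sigma^2k^2/2}\sin(\mu k)\,dk,\tag{5}
$$

*where $\xi$ is a standard Gaussian variable. With the same error,*

$$
\langle B_iB_j\rangle=\mathbb E\big[f(\mu+\Sigma\xi)f(\mu+\Sigma\xi')\big],\qquad
\mathbb E\,\xi\xi'=\mathsf L_{2n-2}(\varrho)\,e^{-\varrho},\qquad \varrho=\frac{r_{ij}^2}{2u\ell^2},\tag{6}
$$

*where $\xi,\xi'$ are jointly standard Gaussian and $\mathsf L_m$ is a Laguerre polynomial. At every time $u'\le u$, one also has $|M(u')-z(u')|=O(e^{u'}/\sqrt{\mathcal Z})$.*

The proof is given in the Methods. Physically, the noise is smoothed over a length $\ell\sqrt\Lambda$ before it becomes large. Each region then runs along the separatrix on its own, with a random sign and a random delay, and the average over regions damps the pulse.

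The theorem first resolves the mode softening. For $n=1$ and $1-g=\hat\mu/\sqrt{\mathcal Z\ln\mathcal Z}$, it gives

$$
M(u_1+s)\to\Phi(\hat\mu e^s,e^s).\tag{7}
$$

For large $|\hat\mu|$ this is the MF pulse. For small $|\hat\mu|$ it equals $\hat\mu\,\mathbb E[\xi f(e^s\xi)]$ to leading order, which peaks at finite $s$. The revival time therefore saturates at $t=(2/U^*)[\ln\mathcal Z+\ln\ln\mathcal Z+O(1)]$, and the height of the revival passes linearly through zero. The frequency dip has a floor of order $U^*/\ln\mathcal Z$ and a relative width of order $(\mathcal Z\ln\mathcal Z)^{-1/2}$.

Further from the critical field, revivals are restored one at a time. The $n$th revival follows the right-hand side of Eq. (7) with $\hat\mu=[(1-g)/8]^ne^{u_n}$ and $s=u-u_n$. It crosses over from lost to intact at

$$
|1-g|\sim8e^{-u_n/n}\propto\mathcal Z^{-1/2n}(\ln\mathcal Z)^{-1+1/2n}.\tag{8}
$$

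Between two thresholds, take $|1-g|=\mathcal Z^{-\beta}$ with $n-1<1/(2\beta)<n$. Then $n-1$ revivals occur at full height. At time $u_n$ the local magnetization develops fluctuations of order one with vanishing mean. The damping is thus not exponential. Its time scale $u_n$ increases with $n$, so the damping is fastest where the mode is softest. This is the coincidence observed in Ref. [1].

The lattice enters Eq. (5) only through $U^*$ and $\mathcal Z$. For van der Waals couplings these take the following values.

| | honeycomb | kagome | square | triangular |
|---|---|---|---|---|
| $U^*/U_0$ | 3.31 | 4.28 | 4.66 | 6.38 |
| $\mathcal Z/2S$ | 3.13 | 3.37 | 4.06 | 4.39 |

Rescaling by $U^*$ alone leaves a time shift $\frac12\ln(\mathcal Z/\mathcal Z')$ between two lattices, and this shift survives as $S\to\infty$. The one-parameter collapse is therefore not exact. However, the shift is at most $0.17$ in $u$, and the widths of the dip differ by at most 18%. This suggests why the collapse works so well although $U^*$ varies by almost a factor of two.

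We have obtained the complete profile with which the magnetization oscillation decays near the dynamical critical point, and identified the two numbers on which it depends. The theorem is asymptotic, and its error decreases only logarithmically. It does not control the experiment of Ref. [1], where $\mathcal Z\approx3$–$4$. It also leaves open fields at a fixed distance from $g=1$, longitudinal fields and vacancies, and the evolution long after $u_n$. Rydberg-dressed arrays, in which $\mathcal Z$ can be varied at $S=1/2$, would be a natural place to test the trends in Eqs. (7) and (8).

## Methods

### Couplings and conventions

We call the time in the theorem $\bar u$ and evaluate $\mu$ and $\Sigma$ there. The running time is $u\le\bar u$. Constants $C,c>0$ depend only on $n$ and $C_0$. Set

$$
\epsilon=\mathcal Z^{-1/2},\qquad L=(3n+8)\ln\Lambda,\qquad u_0=\bar u-L .
$$

The hypotheses imply

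$$
\Lambda/4\le\bar u\le\Lambda,\qquad \epsilon e^{\bar u}\le C\Lambda^{n-1/2},\qquad nT\ge\bar u-C.\tag{S1}
$$

A quantity is *negligible* if it is $O(\epsilon^c)$. It stays negligible when multiplied by a fixed power of $e^L$. By Eq. (S1), $|1-g|$ is negligible.

We write each spin as $2S$ qubits, $\mathbf s_i=(2S)^{-1}\sum_{a\in i}\sigma_a$. Put $J_{ab}=U_{ij}/(2SU^*)$ for $a\in i$, $b\in j\neq i$, and $J_{ab}=0$ within a site. The matrix $J$ is symmetric with unit row sums. The symmetries of $H$ and $\psi$ act transitively on the qubits. The exact Heisenberg equations are

$$
\dot\sigma_a=\omega_a\times\sigma_a,\qquad\omega_a=(g,0,2B_a),\qquad B_a=(J\sigma^z)_a.\tag{S2}
$$

Since $\ell\asymp1+R$ and $\mathcal Z\asymp S\ell^2$, we have $J_{ab}\le C\epsilon^2(1+r_{ab}/\ell)^{-6}$.

**Weights.** For a chosen center $o$, let $w_b\propto(1+r_{ob}/\ell\Lambda)^{-3}$ with $\sum_bw_b=1$. The prefactor is of order $\epsilon^2\Lambda^{-2}$, and $\sum_bJ_{ab}(1+r_{ab}/\ell)^3\le C$. The triangle inequality then gives

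$$
\begin{gathered}
w_b\le C\epsilon^2,\qquad\sum_cJ_{bc}|w_b-w_c|\le Cw_b/\Lambda,\\
J_{ob},\,(J^2)_{ob}\le C\Lambda^2w_b,\qquad J_{ob}J_{bc}\le C\Lambda^4w_bw_c.
\end{gathered}\tag{S3}
$$

**Local average.** If $S\ge\ell$, let $K$ average over the qubits of one site. Otherwise let $K$ average over the qubits within distance $\sqrt\ell$. In the first case $1/S\le C\epsilon^{2/3}$. In the second, $1/\ell\le C\epsilon^{2/3}$ and $|\partial_r\ln U|\le C/\ell$, while the missing on-site couplings have total weight $O(\ell^{-2})$. In both cases,

$$
K_{ab}\le C\epsilon^{2/3},\qquad\|B_a-B_b\|\le C\epsilon^{1/3}\ \text{ if }K_{ab}\ne0,\tag{S4}
$$

and $KJ-J$ and $JK-J$ have absolute row sums $O(\epsilon^{1/3})$.

**Spectrum.** Let $\nu$ be the spectral measure of $x=1-J\in[0,2]$ at one qubit. The matrix $J$ annihilates vectors that sum to zero on every site, so its nonzero spectrum comes from the Bloch bands.

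Keeping only bonds within a sublattice shows that $x\ge c\min(1,\ell^2k^2)$ on every band, for $\mathbf k$ in the Brillouin zone. At $\mathbf k=0$ the constant vector is separated from the other bands by a uniform gap, because the couplings between sublattices have total weight at least $c$.

Every site is a rotation center, and the lattice has a threefold or fourfold axis. Perturbation theory therefore gives $x=\ell^2k^2/4+O(\ell^3k^3)$ on the lowest band, with a Bloch function that is a plane wave up to $O(\ell k)$. Counting states yields $\nu([0,x])=\epsilon^2x[1+O(\sqrt x)]$ for small $x$. Also $\int(1-x)^2d\nu=\sum_bJ_{ab}^2\le C\epsilon^2$. Hence, for fixed $j\ge1$ and $m\geq0$,

$$
\int(1-x)^{2j}x^me^{-tx}\,d\nu=\epsilon^2\,m!\,t^{-m-1}\big[1+O(t^{-1/2})\big].\tag{S5}
$$

For a kernel $h$ that respects the symmetries, $|h|_2$ denotes the Euclidean norm of a row. If $h$ is a function of $x$, then $|h|_2^2=\int h^2d\nu$.

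**Lattice sums.** The table uses the standard values of $\sum r^{-p}$ for $p=4,6$. They are $6.027$ and $4.659$ on the square lattice, and $7.711$ and $6.376$ on the triangular lattice. Splitting the latter into sublattices gives the extra factors $(1+3^{-p/2})/2$ for honeycomb and $(2+2^{-p})/3$ for kagome.

### Mean-field orbit

The MF spin obeys $\dot m=\bar\omega\times m$, with $\bar\omega=(g,0,2z)$ and $z=m^z$. Define $\vartheta$ by $\dot\vartheta=z$, $\vartheta(0)=0$, and put $\rho=g\sin\vartheta$. Then $z^2+\rho^2=1$ and

$$
m=(\rho\sin\vartheta,-\rho\cos\vartheta,z),\quad e_1=(-z\sin\vartheta,z\cos\vartheta,\rho),\quad e_2=(-\cos\vartheta,-\sin\vartheta,0).
$$

These vectors form an orthonormal frame with

$$
\hat z=zm+\rho e_1,\quad m\times\hat z=\rho e_2,\quad\dot e_1-\bar\omega\times e_1=-e_2,\quad\dot e_2-\bar\omega\times e_2=e_1.\tag{S6}
$$

At $g=1$, for every real $p$, the MF equation is solved by $F(pe^u)$, where

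$$
F(p)=\big(1-f^2,\;pf',\;f\big)=\hat x+2p(\hat y+\hat z)+O(p^2).\tag{S7}
$$

For $g<1$ one has $z=\operatorname{dn}(u,g)$, and for $g>1$ one has $z=\operatorname{cn}(gu,1/g)$. We use the classical expansion [10]

$$
\operatorname{dn}(u,k)=\frac\pi{2\mathsf K'}\sum_{j\in\mathbb Z}\operatorname{sech}\frac{\pi(u-2j\mathsf K)}{2\mathsf K'} .
$$

The same series with factors $(-1)^j$ equals $k\operatorname{cn}(u,k)$. Here $2\mathsf K'/\pi=1+O(|1-g|)$ and $\pi\mathsf K/\mathsf K'=T+O(|1-g|)$. Up to negligible errors in $z$ and $\dot z$,

$$
z(u)=\sum_j[\operatorname{sgn}(1-g)]^j\operatorname{sech}(u-jT).\tag{S8}
$$

At $g=1$ only $j=0$ is present. The time $u_0$ lies at least $2L$ after pulse $n-1$, so

$$
\int_0^{\bar u}|z|\,du\le C,\qquad m(u_0)=\hat x+2e^{-L}\mu(\hat y+\hat z)+O(e^{-2L}).\tag{S9}
$$

### Bounds on quantum fluctuations

We need estimates in $\psi$ and in the slightly rotated product states

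$$
\phi=\exp\Big(i\sum_b\theta_b\sigma_b^x(0)\Big)\psi,\qquad\max_b|\theta_b|\le C\epsilon.\tag{S10}
$$

For operator triples $V_a$, let $\|V\|_w^2=\sum_{a,\alpha}w_a\|V_a^\alpha\phi\|^2$. If $\phi=\psi$ and the family respects the symmetries, the sum over $\alpha$ is the same for every $a$.

#### Stability estimate

Suppose that

$$
\dot V_a=\omega'_a\times V_a+2E_a(JV^z)_a+\Theta_a,
$$

where $\omega'_a$ and $E_a$ have Hermitian components, $E_a^z=0$, and $E_a\cdot E_a\le1$. Then

$$
\frac d{du}\|V\|_w\le(1+C/\Lambda)\|V\|_w+\|\Theta\|_w.\tag{S11}
$$

Indeed, the rotation does not change the norm. The second term contributes at most $2\|V^\perp\|_w\|JV^z\|_w$ to $\frac12\frac d{du}\|V\|_w^2$, where $V^\perp$ is the $xy$ part. By Eq. (S3), $\|JV^z\|_w\le(1+C/\Lambda)\|V^z\|_w$. Finally, $2\|V^\perp\|_w\|V^z\|_w\le\|V\|_w^2$.

The rate in Eq. (S11) equals the growth rate at the saddle point $\hat x$. This is what allows the proof to reach the nonlinear regime.

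#### Density of spin flips

We count deviations from the MF state, in the spirit of Ref. [11]. Let $\tau_a=\frac12(e_1+ie_2)\cdot\sigma_a$ and $q_a=\tau_a^\dagger\tau_a=\frac12(1-m\cdot\sigma_a)$. Write $\delta\sigma_a=\sigma_a-m$ and $\delta B_a=B_a-z$. Equations (S2) and (S6) give

$$
\dot q_a=i\rho\,(\tau_a-\tau_a^\dagger)\sum_bJ_{ab}\big[\rho(\tau_b+\tau_b^\dagger)-2zq_b\big].
$$

In an arbitrary unit vector, with $\bar q_a=\langle q_a\rangle$, this reads

$$
\langle\dot q_a\rangle=-2\rho\operatorname{Im}\sum_bJ_{ab}\big[\rho\langle\tau_b\tau_a\rangle+\rho\langle\tau_b^\dagger\tau_a\rangle-2z\langle q_b\tau_a\rangle\big].
$$

Since $[\tau_b,\tau_b^\dagger]\le1$, we have

$$
\big\langle(J\tau)_a(J\tau^\dagger)_a\big\rangle\le(J\bar q)_a+\sum_bJ_{ab}^2.\tag{S12}
$$

By Cauchy–Schwarz, the first term is at most $\bar q_a+(J\bar q)_a+C\epsilon^2$. The third is at most $2|z|[\bar q_a+(J\bar q)_a]$. The second is antisymmetric in $a,b$, so its sum against $w_a$ is at most $\sum_{ab}J_{ab}|w_a-w_b|\bar q_a$. Thus, as an operator inequality,

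$$
\sum_aw_a\dot q_a\le\kappa\sum_aw_aq_a+C\epsilon^2,\qquad\kappa=2+C/\Lambda+C|z|.\tag{S13}
$$

The same inequality holds if one qubit is deleted from all sums.

In a state (S10), define $N=\sum_aw_a\langle q_a\rangle$ and $Q=\sum_{a\ne b}w_aw_b\langle q_aq_b\rangle$. Initially $N\le C\epsilon^2$ and $Q\le C\epsilon^4$.

To differentiate $Q$, apply Eq. (S13) with qubit $b$ deleted to the vector $q_b\phi$. The omitted bond contributes $iJ_{ab}\langle[\delta\sigma_a^z\delta\sigma_b^z,q_aq_b]\rangle$, which is at most $C\epsilon^2\langle q_aq_b\rangle^{1/2}$. Therefore

$$
\dot N\le\kappa N+C\epsilon^2,\qquad\dot Q\le2\kappa Q+C\epsilon^2(N+\sqrt Q).
$$

By Eq. (S9), $\kappa-2$ has a bounded integral. Grönwall's inequality gives

$$
N\le C\epsilon^2e^{2u},\qquad Q\le C\epsilon^4e^{4u}.\tag{S14}
$$

In $\psi$ we have $|M-z|\le4\sqrt N$, which proves the last statement of the theorem.

#### Quadratic terms

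If $|t_{bc}|\le C\Lambda^4w_bw_c$, then

$$
\Big\|\sum_{bc}t_{bc}\,\delta\sigma_b^\alpha\delta\sigma_c^{\alpha'}\phi\Big\|\le\mathcal E(u):=C\Lambda^4\big(\epsilon^2e^{2u}+\epsilon^{3/2}e^u\big).\tag{S15}
$$

The terms with $b=c$ have total norm $O(\Lambda^4\epsilon^2)$. For the others, expand each $\delta\sigma$ in $\tau,\tau^\dagger,q$ and treat the nine types separately. The squared norm of one type is a sum over $b\ne c$ and $b'\ne c'$.

Use $\tau=\tau q$, $\tau^\dagger=q\tau^\dagger$, and $q=q^2$ to extract projectors. If all four indices differ, two projectors can be moved to the left and two to the right, so these terms total $O(\Lambda^8Q)$. Each coincidence of indices costs a factor $\max w\le C\epsilon^2$. With one coincidence, an unpaired operator still supplies a projector, which gives $O(\Lambda^8\epsilon^2\sqrt N)$. Two coincidences give $O(\Lambda^8\epsilon^4)$. Equation (S14) now proves Eq. (S15).

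#### Linearization error

The exact fluctuation equation is

$$
\delta\dot\sigma_a=\bar\omega\times\delta\sigma_a+2\delta B_a\,\hat z\times m+\Theta_a,\qquad\Theta_a=2(\hat z\times\delta\sigma_a)\,\delta B_a .
$$

Let $\sigma^{\rm lin}$ solve it without $\Theta$, with the same initial data, and put $\Delta=\delta\sigma-\sigma^{\rm lin}$.

By Eqs. (S3) and (S15), with the weights centered at $a$, we have $\|(J\Theta)_a\phi\|\le C\Lambda^4(\epsilon^2e^{2u}+\epsilon^{3/2}e^u)$. Applying Eq. (S11) to $J\Delta$ gives

$$
\|J\Delta\|_w\le C\Lambda^4\big(\epsilon^2e^{2u}+\Lambda\epsilon^{3/2}e^u\big)\le C\Lambda^{2n+4}e^{-2L}\qquad(u\le u_0).
$$

The last bound also holds for $\mathcal E(u)$. Since $J_{ob}\le C\Lambda^2w_b$ and the center is arbitrary,

$$
\|(J^2\Delta)_a(u_0)\phi\|\le C\Lambda^{2n+5}e^{-2L}\le Ce^{-L}/\Lambda.\tag{S16}
$$

We also need $K\Delta$, but only in the state $\psi$. By Eq. (S4), up to negligible terms the components of $K\Theta$ have the form $\pm2W\delta B_a$, with $W=(K\delta\sigma^\alpha)_a$. The commutator $[W,\delta B_a]$ has norm $O(\epsilon^2)$, and $W$ is bounded. Hence

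$$
\|W\delta B_a\psi\|^2\le C\|W\psi\|\,\|\delta B_a^2\psi\|+C\epsilon^2 .
$$

Equation (S12) with $K$ in place of $J$ gives $\|W\psi\|\le C(\epsilon e^u+\epsilon^{1/3})$. Together with Eq. (S15), this yields $\|K\Theta\|_w^2\le C\Lambda^{3n+4}e^{-3L}$ for $u\le u_0$. The equation for $K\Delta$ is a rotation plus sources of norm at most $2\|J\Delta\|_w+\|K\Theta\|_w$. Integrating,

$$
\|(K\Delta)_a(u_0)\psi\|\le Ce^{-L}/\Lambda.\tag{S17}
$$

### Linear amplification through repeated pulses

We have $\sigma^{\rm lin}(u_0)=\mathcal U(x)\,\delta\sigma(0)$, where $\mathcal U$ is the propagator of

$$
\dot v=\bar\omega\times v+2(1-x)v^z\,\hat z\times m .
$$

The computation behind Eq. (S11) shows that $|\mathcal U|\le e^{|1-x|u_0}$. For $v\perp m$, Eq. (S6) gives $v=\eta e_1-\dot\eta e_2$ with

$$
\ddot\eta=\big[1-2x-2(1-x)z^2\big]\eta.\tag{S18}
$$

This is the Hill equation of Ref. [1]. The initial vectors $\hat x$ and $\hat y$ correspond to $(\eta,\dot\eta)=(0,1)$ and $(1,0)$.

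For $x>1/4$, dropping $z^2$ leaves constant coefficients and growth at most $Ce^{3u/4}$. The same bound holds for Eq. (S18), because $\int z^2du\le C$.

For $x\le1/4$, cut $[0,u_0]$ midway between the pulses $0,\dots,n-1$. On the $j$th piece, replace $z^2$ by $\operatorname{sech}^2(u-jT)$. By Eq. (S8), the integral of the absolute change is $O(e^{-2L})$. Both propagators grow at rate at most one, so by Duhamel's formula they differ by $O(e^{u_0-2L})$.

Consider one pulse centered at zero, and put $\lambda=\sqrt{1-2x}$. Let $\chi$ be the solution with $\chi\sim e^{-\lambda u}$ as $u\to+\infty$. It depends smoothly on $x$ and equals $\frac12\operatorname{sech}u$ at $x=0$. Integrating the derivative of its Wronskian with $\operatorname{sech}u$ gives

$$
\dot\chi(0)=2x\int_0^\infty\chi\,\tanh^2u\,\operatorname{sech}u\,du=\frac x3+O(x^2).
$$

In any solution $\eta$, the coefficient of $e^{\lambda u}$ at late times is $(\dot\eta\chi-\eta\dot\chi)/2\lambda$. This coefficient equals $\frac14+O(x)$ for the initial vector $\hat x$, and $O(x)$ for $\hat y$. For an incoming growing solution, $\eta(u)=\chi(-u)$, it equals

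$$
-\frac{\chi(0)\dot\chi(0)}\lambda=-\frac x6+O(x^2).\tag{S19}
$$

Each complete pulse therefore multiplies the growing amplitude by about $-x/6$. This factor produces the dependence on $n$ in Eqs. (4) and (6).

Every cut, and the endpoint $u_0$, lies at least $2L$ from the pulse of its piece. Corrections to the exponential asymptotics, and all terms involving a decaying solution, thus contribute $O(e^{u_0-2L})$. At $u_0$, Eq. (S9) gives $v=\pm(\eta\hat z+\dot\eta\hat y)+O(e^{-L}|v|)$. Since $\lambda=1-x+O(x^2)$ and $\lambda\le1-x$, we obtain for all $x\in[0,2]$

$$
\mathcal U\hat x=\pm\frac{e^{u_0}G}{4\cdot6^{n-1}}(\hat y+\hat z)+O(e^{u_0}D),\qquad\mathcal U\hat y=O(e^{u_0}D),\tag{S20}
$$

where $G=x^{n-1}e^{-u_0x}$ and $D=x^ne^{-u_0x/2}+e^{-L}$. Equations (S1) and (S5) give

$$
\frac{e^{u_0}|J^2G|_2}{4\cdot6^{n-1}}=2e^{-L}\big[\Sigma+O(\Lambda^{-1/2})\big],\qquad e^{u_0}|JD|_2\le Ce^{-L}/\Lambda.\tag{S21}
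$$

In the first relation we replaced $2u_0$ by $\Lambda$. This is allowed because $\Sigma\,|2u_0-\Lambda|\le C\ln\Lambda$.

With the sign of Eq. (S20), define two families of operators,

$$
\xi_a=\pm\frac{(J^2G\,\sigma^x(0))_a}{|J^2G|_2},\qquad\zeta_a=\frac{e^L}2\,(J^2\sigma^z(u_0))_a .
$$

The operators within each family commute. Put $p_a=\mu+\Sigma\xi_a$.

In a product state (S10), adding the variance and the squared mean gives

$$
\Big\|\sum_bh_b\,\delta\sigma_b^\alpha(0)\phi\Big\|\le C(1+\|\theta\|_2)\|h\|_2,
$$

with an extra factor $\epsilon$ for $\alpha=z$. The column $\mathcal U\hat z$ is therefore negligible. Combining Eqs. (S9), (S16), (S20), and (S21),

$$
\big\|\big[(J^2\sigma)_a(u_0)-\hat x-2e^{-L}p_a(\hat y+\hat z)\big]\phi\big\|\le C(1+\|\theta\|_2)\,e^{-L}\Lambda^{-1/2}.\tag{S22}
$$

The $z$ component of this estimate is

$$
\|(\zeta_a-p_a)\phi\|\le C(1+\|\theta\|_2)\Lambda^{-1/2}.\tag{S23}
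$$

By Eq. (S5), $\sum_bJ_{ab}\|(\xi_a-\xi_b)\psi\|^2=2|x^{1/2}J^2G|_2^2/|J^2G|_2^2\le C/\Lambda$. Hence $\zeta$ varies slowly in space:

$$
\sum_bJ_{ab}\|(\zeta_a-\zeta_b)\psi\|\le C\Lambda^{-1/2}.\tag{S24}
$$

### Nonlinear stage

In this section the state is $\psi$. For $u_0\le u\le\bar u$, we compare the averaged spin with an operator-valued separatrix solution:

$$
F_a=F(e^{u-\bar u}\zeta_a),\qquad V_a=(K\sigma)_a-F_a .
$$

**Initial error.** Write

$$
(K-J^2)\sigma^{\rm lin}=K(1-J^2)\sigma^{\rm lin}+(KJ-J)J\sigma^{\rm lin}.
$$

The second term is negligible. In the first, split the spectrum at $|1-x|=1/6$.

- The part with $|1-x|\le1/6$ is bounded by $C|K|_2e^{u_0/6}\le C\epsilon^{1/3}e^{u_0/6}$, which is negligible.
- On the rest we may drop $K$ and insert a factor $6|J|$. Since $xG\le D$, this part is at most $Ce^{u_0}|JD|_2\le Ce^{-L}/\Lambda$.

Together with Eqs. (S16) and (S17), this shows that Eq. (S22) holds in $\psi$ with $K\sigma$ in place of $J^2\sigma$. Equations (S9) and (S15) also give $\|(e^{-L}\zeta_a)^2\psi\|\le Ce^{-L}/\Lambda$. Using Eqs. (S7) and (S23), we conclude that

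$$
\|V(u_0)\|_w\le Ce^{-L}\Lambda^{-1/2}.\tag{S25}
$$

**Operator ordering.** At $u_0$, every commutator $[\sigma_a^\alpha,\zeta_b]$ has norm at most $Ce^L\epsilon^2$. By Eq. (S2), the supremum of these norms grows at most as $e^{C(u-u_0)}$, so it remains negligible. The components of $F$ are bounded rational functions with poles only at $\pm i$. The resolvent identity then shows that $[B_a,F_a]$ is negligible in operator norm.

**Propagation.** Subtract $\dot F_a=(1,0,2F_a^z)\times F_a$ from the $K$-average of Eq. (S2). Use Eq. (S4), the bound on $JK-J$, and the commutator estimate. Up to terms negligible in operator norm,

$$
\dot V_a=\omega_a\times V_a+2(\hat z\times F_a)\big[(JV^z)_a+((J-1)F^z)_a\big].
$$

Since $|f'|\le2$ and the $\zeta_a$ commute, Eq. (S24) bounds the last term by $Ce^{u-\bar u}\Lambda^{-1/2}$. The stability estimate (S11) applies with $E_a=\hat z\times F_a$. With Eq. (S25), it gives $\|V(\bar u)\|_w\le CL\Lambda^{-1/2}$.

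Finally, $B_a-F_a^z=(JV^z)_a+((J-1)F^z)_a$ up to a negligible term. Therefore

$$
\big\|[B_a(\bar u)-f(\zeta_a)]\psi\big\|\le CL\Lambda^{-1/2}.\tag{S26}
$$

### Gaussian statistics

It remains to find the distribution of $\zeta_a$. This operator does not commute with $p_a$, which is why the rotated states (S10) are needed.

Write $\xi_a=\sum_bh_{ab}\sigma_b^x(0)$, so that $\sum_bh_{ab}^2=1$. The kernel $J^2G$ is positive semidefinite, so its entries are bounded by its diagonal. Equation (S5) then gives $|h_{ab}|\le C\epsilon\Lambda^{-1/2}$.

For $|k|\le\sqrt\Lambda$, the vector $e^{ikp_a}\psi$ is therefore of the form (S10) up to a phase, with $\|\theta\|_2\le C_0|k|$. Duhamel's formula reads

$$
e^{ik\zeta_a}-e^{ikp_a}=i\int_0^ke^{i(k-k')\zeta_a}(\zeta_a-p_a)e^{ik'p_a}\,dk'.
$$

With Eq. (S23), it gives

$$
\big|\langle e^{ik\zeta_a}\rangle-\langle e^{ikp_a}\rangle\big|\le C|k|(1+|k|)\Lambda^{-1/2}.
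$$

In $\psi$ the operators $\sigma_b^x(0)$ are independent random signs. Hence

$$
\langle e^{ikp_a}\rangle=e^{ik\mu}\prod_b\cos(k\Sigma h_{ab})=e^{ik\mu-k^2\Sigma^2/2}+O(k^4\epsilon^2).
$$

Now insert $f(p)=2\int_0^\infty e^{-k}\sin(kp)\,dk$. The range $k>\sqrt\Lambda$ contributes $O(e^{-\sqrt\Lambda})$, so $\langle f(\zeta_a)\rangle=\Phi(\mu,\Sigma)+O(\Lambda^{-1/2})$. Since $M=\langle B_a\rangle$, Eq. (S26) proves Eq. (5).

The same argument applied to $k\zeta_a+k'\zeta_b$ gives joint Gaussian statistics, with covariance $\langle\xi_a\xi_b\rangle=(J^4G^2)_{ab}/|J^2G|_2^2$. By the band expansion above, this is the normalized Fourier transform of $k^{4n-4}e^{-u_0\ell^2k^2/2}$, up to $O(\Lambda^{-1/2})$. To evaluate it, use

$$
(-\partial_t)^m\big[t^{-1}e^{-y/t}\big]=m!\,t^{-m-1}\,\mathsf L_m(y/t)\,e^{-y/t}
$$

with $m=2n-2$, $t=2u_0$, and $y=r_{ab}^2/\ell^2$. Replacing $u_0$ by $\bar u$ costs $O(L/\Lambda)$. Together with Eq. (S26), this proves Eq. (6) and completes the proof of the theorem. ∎
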